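\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\s}{\mathbf{s}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\Copt}{C_{\mathrm{opt}}}

\title{Optimal Stackelberg Strategies for Affine Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an atomic congestion game with affine latencies, selfish play can cost up to $5/2$ times the social optimum. A \emph{Stackelberg strategy} reduces this loss by prescribing the strategies of an $\alpha$ fraction of the players, after which the others settle at an equilibrium. Fotakis began the study of this model, and Bil\`o and Vinci sharpened his bounds. The best \emph{Price of Anarchy (PoA)} that a leader can guarantee has remained unknown, as has the exact PoA of the standard randomized strategy \textsc{Scale}.

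We determine both. For every $\alpha\in[0,1)$ they are equal to
\[
\rho(\alpha)=1+\max_{k\in\mathbb{N}}\frac{(1-\alpha)(2k+1)}{(1-\alpha)k^2+\alpha k+1},
\]
which is $(5-3\alpha)/2$ when $\alpha\le 5/6$. Our main result is an \emph{impossibility result} that matches the known upper bound for \textsc{Scale}. It applies to every leader, including one who is randomized, computationally unbounded, and free to prescribe strategies outside any optimal solution. The proof holds the resources at \emph{threshold loads} and finds a costly equilibrium as a constrained minimizer of Rosenthal's potential. On the positive side, we give a deterministic sorting rule that attains $\rho(\alpha)$, even for coarse correlated equilibria.
\end{abstract}

\tableofcontents

\section{Introduction}

How much efficiency is lost when users of shared resources act in their own interest is a basic question of Algorithmic Game Theory. The usual measure is the \emph{Price of Anarchy} (PoA)~\cite{KP99}, the ratio between the social cost of the worst equilibrium and that of an optimal solution. The usual model is the \emph{congestion game}~\cite{Ros73}, in which each player selects a set of resources and pays for each of them a latency that grows with its load. For atomic games with affine latencies the PoA is exactly $5/2$~\cite{AAE05,CK05}. Tight bounds are also known for polynomial~\cite{ADGMS11} and general~\cite{Rou15} latencies.

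\textbf{Stackelberg Strategies.}
In many systems some of the users follow the instructions of an operator. A \emph{Stackelberg strategy}~\cite{KLO97,Rou04} exploits this. A \emph{leader} selects an $\alpha$ fraction of the players and fixes their strategies, and the remaining players, the \emph{followers}, reach an equilibrium among themselves. Performance is the total cost of all players at the worst such equilibrium, divided by the optimal cost. The central question is how small a ratio the leader can guarantee for a given $\alpha$.

Fotakis~\cite{Fot10} took up this question for atomic games with affine latencies. He analyzed two rules due to Roughgarden~\cite{Rou04}, both of which send the coordinated players to their strategies in an optimal solution. \textsc{Largest Latency First} (\textsc{LLF}) coordinates the players who pay the most in that solution, and \textsc{Scale} coordinates a uniformly random set. He proved that the PoA of \textsc{Scale} is at most $\max\{\frac{5-3\alpha}{2},\frac{5-4\alpha}{3-2\alpha}\}$. He also proved a lower bound of $2/(1+\alpha)$ for all \emph{optimal-restricted} strategies, that is, those which prescribe only optimal strategies. Bil\`o and Vinci~\cite{BV19a} found the exact PoA of \textsc{LLF} and improved the upper bound for \textsc{Scale} when $\alpha>5/6$.

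Their work leaves two questions open. What is the exact PoA of \textsc{Scale}? And can another strategy do better, possibly by sending coordinated players away from the optimum?

\subsection{Contributions}

We answer both questions for unweighted congestion games with affine latencies and arbitrary strategy sets. For $\alpha\in[0,1)$, write $\sigma=1-\alpha$ for the selfish fraction, and let
\begin{equation}\label{eq:rho}
q=\left\lfloor\sqrt{1+\frac{1}{2\sigma}}\right\rfloor,\qquad
\lambda=\frac{2q+1}{\sigma q(q-1)+q+1},\qquad
\rho(\alpha)=1+\sigma\lambda .
\end{equation}
This agrees with the expression in the abstract (Lemma~\ref{lem:q}). It is also the upper bound that Bil\`o and Vinci~\cite{BV19a} proved for \textsc{Scale}. We show that $\rho(\alpha)$ is \emph{the optimal PoA over all Stackelberg strategies}. Table~\ref{tbl:results} compares it with the earlier bounds.

\begin{table}[ht]
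\centering
\begin{tabular}{lcccc}
\toprule
 & $\alpha=0.25$ & $\alpha=0.5$ & $\alpha=0.75$ & $\alpha=0.9$\\
\midrule
PoA of \textsc{LLF}~\cite{BV19a} & 2.156 & 1.813 & 1.448 & 1.191\\
Upper bound for \textsc{Scale}~\cite{Fot10,BV19a} & 2.125 & 1.750 & 1.375 & 1.156\\
Lower bound, optimal-restricted strategies~\cite{Fot10} & 1.600 & 1.333 & 1.143 & 1.053\\
\midrule
Deterministic upper bound (Thm.~\ref{thm:upper}) & 2.125 & 1.750 & 1.375 & 1.156\\
Lower bound, all strategies (Thm.~\ref{thm:lower}) & 2.125 & 1.750 & 1.375 & 1.156\\
\bottomrule
\end{tabular}
\caption{Bounds on the PoA in affine congestion games when an $\alpha$ fraction of the players is coordinated, rounded to three decimals.}
\label{tbl:results}
\end{table}

\subsubsection{Positive Results}

\textbf{An optimal deterministic strategy.}
The guarantee of \textsc{Scale} holds in expectation. By averaging, some fixed set of players achieves it, but the set chosen by \textsc{LLF} need not. We show that a good set is found by sorting. Our strategy, \textsc{Solo}, ranks the players by what their optimal strategy would cost \emph{if nobody else were present}, and coordinates those at the top. Its PoA is at most $\rho(\alpha)$, also for mixed, correlated and coarse correlated equilibria (Theorem~\ref{thm:upper}). Like \textsc{LLF} and \textsc{Scale}, it takes an optimal solution as input.

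\subsubsection{Impossibility Results}

\textbf{A tight bound for every leader.}
Our main result, Theorem~\ref{thm:lower}, gives for every $\varepsilon>0$ a single game with linear latencies that defeats all leaders. Whichever players she coordinates, and whichever strategies she gives them, the followers have a pure equilibrium of cost at least $\rho(\alpha)-\varepsilon$ times the optimum. The PoA of \textsc{Scale} is therefore exactly $\rho(\alpha)$. In the worst case, the leader gains nothing from randomization or from leaving the optimal solution.

\subsubsection{Techniques}

\textbf{Design of the hard instance.}
As is standard~\cite{Rou15,Bil18}, we take two types of resources from the two tight cases of the inequality behind the upper bound. The difficulty is that the leader moves first, so we cannot fix one bad equilibrium in advance. We give each resource a \emph{threshold load} and scale the latencies so that they all take the same value at the thresholds. Besides one efficient strategy, every player may choose \emph{any} set of resources of a prescribed size. The followers can then fill the resources up to their thresholds around whatever the leader has placed.

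\textbf{Analysis.}
Worst-case equilibria are fragile, because their players are indifferent between the equilibrium strategy and the optimal one~\cite{HCB26}. An unrestricted leader can try to exploit this. By overloading some resources, she leaves the followers unable to fill the rest, and their efficient strategies become attractive. We measure this effect by a \emph{deficit}. If the deficit is small, we minimize Rosenthal's potential over the profiles of small deficit and show that some minimizer is an equilibrium of the whole game. If it is large, then either we can place the unfilled positions where they tempt nobody, or the overload alone already costs as much as the bad equilibrium. The upper bound uses the primal-dual certificate of~\cite{BV19a}, written so that it depends on the coordinated set through one additive term.

\subsection{Further Related Work}

\paragraph{Non-atomic Stackelberg routing.}
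Korilis, Lazar and Orda~\cite{KLO97} proposed Stackelberg routing as a tool for network management. For non-atomic players on parallel links, Roughgarden~\cite{Rou04} showed that \textsc{LLF} has PoA at most $1/\alpha$, and at most $4/(3+\alpha)$ for affine latencies. More general networks were studied in~\cite{KK09,Swa12}. Bonifaci, Harks and Sch\"afer~\cite{BHS10} proved that with arbitrary latencies no bound depending only on $\alpha$ is possible. The atomic setting needs separate arguments, since a deviating player raises the latency of the resources she joins.

\paragraph{Leadership in congestion games.}
A different line of work considers a leader who is one of the players and minimizes her own cost. It focuses on the complexity of finding her best commitment~\cite{CMGC19,MCG19}. Our leader controls many players and minimizes the social cost.

\paragraph{Other remedies for selfishness.}
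Taxes~\cite{CKK10,BV19b,PG24} and coordination mechanisms~\cite{CKN09} change the costs that the players perceive. A Stackelberg strategy leaves all latencies as they are.

\section{Model and Notation}
\label{sec:model}

\paragraph{Affine congestion games.}
A game has a set $N$ of $n$ players and a finite set $E$ of resources. Player $i$ has a nonempty set $\mathcal{S}_i\subseteq 2^E$ of strategies. Resource $e$ has latency $\ell_e(x)=a_ex+b_e$ with $a_e,b_e\ge0$, and the latencies are \emph{linear} if every $b_e$ is zero. In a profile $\s=(s_i)_{i\in N}$, the \emph{load} $x_e(\s)$ is the number of players who use $e$. Player $i$ pays $C_i(\s)=\sum_{e\in s_i}\ell_e(x_e(\s))$. The social cost is
\[
C(\s)=\sum_{i\in N}C_i(\s)=\sum_{e\in E}x_e(\s)\,\ell_e(x_e(\s)),
\]
and its minimum is denoted by $\Copt$. Rosenthal's \emph{potential}~\cite{Ros73} is
\[
\Phi(\s)=\sum_{e\in E}\ \sum_{k=1}^{x_e(\s)}\ell_e(k).
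\]
When a single player changes strategy, $\Phi$ changes by exactly the change in her cost. We write $z^+=\max\{z,0\}$.

\paragraph{Stackelberg strategies.}
Fix $\alpha\in[0,1)$. A \emph{commitment} consists of a set $L\subseteq N$ of at most $\lceil\alpha n\rceil$ players and a strategy $s_i\in\mathcal{S}_i$ for each $i\in L$. The players in $F=N\setminus L$ are the followers. A profile that extends the commitment is an \emph{induced equilibrium} if no follower can lower her cost by deviating. Every commitment has one, since we may minimize $\Phi$ over its extensions. A distribution over extensions is an \emph{induced coarse correlated equilibrium} if no follower can lower her expected cost by switching to a fixed strategy.

A \emph{Stackelberg strategy} maps each game to a commitment, possibly at random. The followers observe the realized commitment. The PoA of the strategy is
\[
\sup\ \frac{\mathbb{E}\big[\max\{C(\s):\s\text{ is an induced equilibrium}\}\big]}{\Copt},
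\]
where the supremum ranges over affine congestion games with $\Copt>0$. Given an optimal profile $\oo$, \textsc{Scale} draws a uniformly random set $L$ of $\lceil\alpha n\rceil$ players and assigns $o_i$ to each $i\in L$.

\section{An Optimal Deterministic Strategy}
\label{sec:upper}

In this section we define \textsc{Solo} and prove the following guarantee. The statement about \textsc{Scale} is due to Bil\`o and Vinci~\cite{BV19a}, and to Fotakis~\cite{Fot10} for $\alpha\le5/6$. We include it because it follows from the same computation.

\begin{theorem}\label{thm:upper}
For every $\alpha\in[0,1)$, \textsc{Solo} and \textsc{Scale} have PoA at most $\rho(\alpha)$. The same bound holds for induced coarse correlated equilibria.
\end{theorem}

\subsection{The {\sc Solo} Strategy}

\begin{definition}[\textsc{Solo}]
Given an optimal profile $\oo$, let $w_i=\sum_{e\in o_i}\ell_e(1)$ be the \emph{solo cost} of player $i$. The strategy \textsc{Solo} lets $L$ consist of $\lceil\alpha n\rceil$ players of largest solo cost, and assigns $o_i$ to each $i\in L$.
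\end{definition}

The next lemma explains this choice. Its bound depends on $L$ only through the solo costs of the followers.

\begin{lemma}\label{lem:solo}
Suppose that every $i\in L$ is assigned $o_i$. Then every induced coarse correlated equilibrium satisfies
\[
\mathbb{E}[C(\s)]\le\rho(\alpha)\,\Copt+\lambda\Big(\sum_{i\in F}w_i-\sigma\sum_{i\in N}w_i\Big).
\]
\end{lemma}

\begin{proof}
Write $x_e=x_e(\s)$ and $x_e^*=x_e(\oo)$, and let $y_e$ be the number of followers $i$ with $e\in o_i$. The leader places $x_e^*-y_e$ players on $e$, so $x_e\ge x_e^*-y_e$. No follower gains by deviating to $o_i$. Summing this over the followers gives
\[
\mathbb{E}\sum_{e}(x_e-x_e^*+y_e)\,\ell_e(x_e)\le\mathbb{E}\sum_e y_e\,\ell_e(x_e+1).
\]
Since $\ell_e(x_e+1)=\ell_e(x_e)+a_e$, this says that $\mathbb{E}\sum_e\big(a_ey_e-(x_e-x_e^*)\ell_e(x_e)\big)\ge0$. Adding $\lambda$ times this quantity to the expected social cost, we get
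\[
\mathbb{E}[C(\s)]\le\mathbb{E}\sum_e\Big(a_e\big(x_e^2-\lambda x_e(x_e-x_e^*)+\lambda y_e\big)+b_e\big(x_e-\lambda(x_e-x_e^*)\big)\Big).
\]
By Lemma~\ref{lem:arith} in Appendix~\ref{app:arith}, the coefficient of $a_e$ is at most $(x_e^*)^2+\lambda\sigma x_e^*(x_e^*-1)+\lambda y_e$. As $\lambda\ge1$ (Lemma~\ref{lem:q}), the coefficient of $b_e$ is $x_e^*+(\lambda-1)(x_e^*-x_e)\le x_e^*+\lambda y_e$. Hence
\[
\mathbb{E}[C(\s)]\le\Copt+\lambda\sigma\sum_e a_ex_e^*(x_e^*-1)+\lambda\sum_e\ell_e(1)\,y_e .
\]
The lemma follows from the identities $\sum_e\ell_e(1)y_e=\sum_{i\in F}w_i$ and $\sum_ea_ex_e^*(x_e^*-1)=\Copt-\sum_{i\in N}w_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Both strategies leave at most $\sigma n$ followers. Under \textsc{Solo} the followers have the smallest solo costs, so $\sum_{i\in F}w_i\le\sigma\sum_{i\in N}w_i$. Under \textsc{Scale} the same inequality holds in expectation over $L$. Now apply Lemma~\ref{lem:solo} to each realized commitment.
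\end{proof}

\section{Impossibility Results}
\label{sec:lower}

We now show that no leader can improve on $\rho(\alpha)$.

\begin{theorem}\label{thm:lower}
For every $\alpha\in[0,1)$ and $\varepsilon>0$, there is a congestion game with linear latencies and $\Copt>0$ in which every commitment has an induced equilibrium of cost at least $(\rho(\alpha)-\varepsilon)\,\Copt$.
\end{theorem}

The theorem applies to each realized commitment, so it covers randomized strategies. Together with Theorem~\ref{thm:upper}, it gives the following.

\begin{corollary}\label{cor:main}
For every $\alpha\in[0,1)$, the minimum PoA over all Stackelberg strategies is $\rho(\alpha)$, and both \textsc{Solo} and \textsc{Scale} have PoA exactly $\rho(\alpha)$. In particular, the optimal PoA is $(5-3\alpha)/2$ for $\alpha\le5/6$.
\end{corollary}

Section~\ref{sec:instance} describes the game, and Section~\ref{sec:filling} shows how the followers fill it up to the thresholds. Section~\ref{sec:warmup} treats, as a warmup, leaders who prescribe only the efficient strategies. Section~\ref{sec:general} treats arbitrary leaders and proves Theorem~\ref{thm:lower}.

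\subsection{The Hard Instance}
\label{sec:instance}

Assume for now that $\alpha$ is rational. Let $\sigma$ and $q$ be as in~\eqref{eq:rho}, and put $p=q+1$. Choose a positive integer $v$ such that $v/p$ and $v/(\sigma q)$ are integers, and set
\[
g=\frac{v}{\sigma q},\qquad u=g-\frac vp+1,\qquad m=u+v+g,\qquad M=4mp+1 .
\]
By Lemma~\ref{lem:q} we have $\sigma q^2\le1$, so $g\ge v$ and $u$ is a positive integer. These values satisfy
\begin{align}
2pu+(p+1)v&=mp+p, \label{eq:indiff}\\
u+v=g+\frac{\sigma q^2g}{p}+1&\le g+\frac gp+1. \label{eq:uv}
\end{align}
Let $n$ be any multiple of $q$ with $\sigma n\ge(mp+1)M$.

\begin{definition}[The game $\Gamma(v,n)$]
The $n$ players are partitioned into \emph{blocks} of size $q$. The resource set is $E=A\cup B$.
\begin{itemize}
\item Each player is the only \emph{owner} of $u$ resources of $A$. These have latency $\ell_e(x)=px$ and \emph{threshold} $t_e=1$.
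\item The players of each block jointly own $v$ resources of $B$. These have latency $\ell_e(x)=x$ and threshold $t_e=p$.
\end{itemize}
Player $i$ has one \emph{home} strategy $H_i$, which consists of the $u+v$ resources she owns. Her other strategies, called \emph{away} strategies, are all subsets of $E$ of size $m$.
\end{definition}

We say that a block owns a resource if one of its players does. Each resource is owned by exactly one block. Note that $\ell_e(t_e)=p$ for every $e$, and that
\[
|B|=\frac{nv}{q}=\sigma ng,\qquad \sum_{e}t_e=n(u+v)+|B| .
\]
Let $C_H$ be the social cost when everyone plays home, and let $T$ be the social cost when every load equals its threshold. Then
\begin{equation}\label{eq:costs}
\Copt\le C_H=pnu+q^2|B|,\qquad T=pnu+p^2|B|=C_H+(2q+1)|B| .
\end{equation}
Our goal is the following statement.

\begin{proposition}\label{prop:main}
In $\Gamma(v,n)$, every commitment with $|L|\le\alpha n$ has an induced equilibrium of cost at least $T-4pn$.
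\end{proposition}

Define the \emph{gap} of a profile as $G(\s)=\sum_e(t_e-x_e(\s))$. An away strategy has $g$ more resources than a home strategy. So if $K$ players play away, then
\begin{equation}\label{eq:gap}
G(\s)=|B|-Kg=(\sigma n-K)g .
\end{equation}
Expanding $a_ex^2$ around $t_e$ and using $a_et_e=p$, we obtain
\begin{equation}\label{eq:expand}
C(\s)=T-2p\,G(\s)+\sum_e a_e\,(x_e(\s)-t_e)^2 .
\end{equation}

From now on, fix a commitment with $|L|\le\alpha n$, so that $|F|\ge\sigma n$. All profiles extend this commitment. The \emph{home set} of a profile is the set of followers who play home. For $J\subseteq F$, let $f_e(J)$ be the load on $e$ created by the players of $L$ together with the home strategies of the players of $J$. The \emph{deficit} of $J$ is
\[
\Delta(J)=\sum_e\big(t_e-f_e(J)\big)^+-m\,|F\setminus J| .
\]
When it is positive, it counts the positions below the thresholds that the other followers are too few to fill.

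\begin{lemma}\label{lem:deficit}
Let $J\subseteq F$.
\begin{enumerate}[(1)]
\item For every $i\in F\setminus J$, we have $0<\Delta(J\cup\{i\})-\Delta(J)\le m$.
\item Every profile with home set $J$ has cost at least $T-2p\,\Delta(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $i$ to $J$ lowers the sum in the definition of $\Delta$ by an amount between $0$ and $u+v<m$, and it lowers the subtracted term by $m$. This proves (1). A profile with home set $J$ has gap $\sum_e(t_e-f_e(J))-m|F\setminus J|\le\Delta(J)$, so (2) follows from~\eqref{eq:expand}.
\end{proof}

\subsection{Filling the Thresholds}
\label{sec:filling}

When $\Delta(J)\ge0$, we want the followers outside $J$ to bring all resources up to their thresholds, except for a set $Z$ of $\Delta(J)$ resources that stay one unit short. A resource of $Z$ makes the home strategies of its owners cheaper. The next lemma gives two conditions under which this does no harm. Under (a), each player owns at most one such resource. Under (b), each owner can be compensated with equally many resources of $Z$ in her away strategy.

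\begin{lemma}[Filling Lemma]\label{lem:filling}
Let $J\subseteq F$ and $R=F\setminus J$, with $|R|\ge M$. Let $Z\subseteq\{e:f_e(J)<t_e\}$ have size $\Delta(J)$, and put
\[
k_e=\big(t_e-f_e(J)\big)^+-\mathbf{1}[e\in Z].
\]
Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item No block owns two resources of $Z$.
\item $Z\subseteq B$, and each $e\in Z$ has at most $k_e$ owners in $R$. In addition, either $\sum_{e\in Z}k_e\ge M$ or no resource of $Z$ has an owner in $R$.
\end{enumerate}
Then there is a profile with home set $J$ that minimizes $\Phi$ among all profiles with home set $J$, and in which no player of $R$ can lower her cost.
\end{lemma}

\begin{proof}
We have $0\le k_e\le p$ and $\sum_ek_e=m|R|$. For $i\in R$, set $\delta_i=0$ in case (a) and $\delta_i=|Z\cap H_i|$ in case (b). Then $\delta_i\le v<m$ and $\sum_{i\in R}\delta_i\le\sum_{e\in Z}k_e$. Moreover, $\sum_{e\in Z}k_e\ge M$ whenever some $\delta_i$ is positive.

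\smallskip
\noindent\textbf{Construction.}
We find away strategies $(s_i)_{i\in R}$ that use each resource $e$ exactly $k_e$ times and satisfy
\begin{equation}\label{eq:assign}
s_i\cap H_i=\emptyset\quad\text{and}\quad|s_i\cap Z|\ge\delta_i\qquad\text{for all }i\in R .
\end{equation}
We use a switching argument. Create $k_e$ copies of each resource $e$. Give each player $i\in R$ a set of $m$ \emph{slots}, and mark $\delta_i$ of them. A bijection from slots to copies is \emph{admissible} if every marked slot holds a copy of a resource of $Z$. One exists because $\sum_i\delta_i\le\sum_{e\in Z}k_e$. Let $s_i$ denote the set of resources held by the slots of $i$. A slot of $i$ is \emph{bad} if its resource lies in $H_i$ or is also held by another slot of $i$.

Take an admissible bijection with the fewest bad slots, and suppose that a slot $y$ of player $i$, holding $e$, is bad. Call a slot of a player $i'$, holding $e'$, \emph{blocked} if $e'\in H_i\cup s_i$ or $e\in H_{i'}\cup s_{i'}$. At most $2mp$ slots meet the first condition, since $|H_i\cup s_i|\le2m$ and each resource has at most $p$ copies. At most $2pm$ slots meet the second, since $e$ has at most $q$ owners and at most $p$ copies. So fewer than $M$ slots are blocked, and they include all slots of $i$.

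If $y$ is marked, then at least $M$ slots hold resources of $Z$, and we let $y'$ be an unblocked one among them. If $y$ is unmarked, we let $y'$ be an unblocked unmarked slot, which exists because there are at least $|R|\ge M$ unmarked slots. Now exchange the copies held by $y$ and $y'$. The bijection stays admissible, neither $y$ nor $y'$ is bad afterwards, and no other slot becomes bad. This contradicts minimality. Hence no slot is bad, each $s_i$ has size $m$, and~\eqref{eq:assign} holds.

In the resulting profile $\s$, the load of $e$ is $x_e=f_e(J)+k_e=\max\{f_e(J),t_e\}-\mathbf{1}[e\in Z]$. Therefore
\begin{equation}\label{eq:price}
\ell_e(x_e+1)\ge p\ \text{ for every }e,\qquad\qquad \ell_e(x_e)\le p\ \text{ whenever }k_e>0 .
\end{equation}

\noindent\textbf{Potential.}
Any other profile with home set $J$ has the same total load as $\s$, and has load at least $f_e(J)$ on each $e$. Its load vector thus arises from that of $\s$ by removing some units from resources with $k_e>0$ and adding equally many units to other resources. By~\eqref{eq:price}, each removal lowers $\Phi$ by at most $p$, and each addition raises it by at least $p$. So $\s$ minimizes $\Phi$ among these profiles. In particular, no player of $R$ gains by moving to another away strategy.

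\smallskip
\noindent\textbf{Home deviations.}
Let $i\in R$. Every $e\in s_i$ has load $t_e-\mathbf{1}[e\in Z]$, so
\[
C_i(\s)=mp-\sum_{e\in Z\cap s_i}a_e .
\]
Since $s_i\cap H_i=\emptyset$, moving home would cost her
\[
\sum_{e\in H_i}\ell_e(x_e+1)\ \ge\ 2pu+(p+1)v-\sum_{e\in Z\cap H_i}a_e\ =\ mp+p-\sum_{e\in Z\cap H_i}a_e ,
\]
where the equality is~\eqref{eq:indiff}. In case (a), the last sum is at most $p$. In case (b), it equals $\delta_i\le\sum_{e\in Z\cap s_i}a_e$. In both cases moving home costs at least $C_i(\s)$.
\end{proof}

\subsection{Warmup: Leaders Who Prescribe Home Strategies}
\label{sec:warmup}

Suppose that $|L|=\alpha n$ and that all coordinated players play home. Then $f_e(\emptyset)\le t_e$ for every $e$, and
\[
\Delta(\emptyset)=\sum_et_e-\alpha n(u+v)-\sigma nm=|B|-\sigma ng=0 .
\]
Lemma~\ref{lem:filling} with $J=Z=\emptyset$ gives an induced equilibrium in which every load equals its threshold. Its cost is $T$, regardless of which players were coordinated.

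\subsection{Arbitrary Leaders}
\label{sec:general}

A leader who uses away strategies can make $\Delta(\emptyset)$ negative, or positive and large. We now cover all possibilities.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We distinguish two cases.

\smallskip
\noindent\textbf{Case 1: $\Delta(\emptyset)\le M$.}
Call a profile \emph{full} if its home set $J$ satisfies $\Delta(J)\le M$. Full profiles exist, and by Lemma~\ref{lem:deficit}(2) each costs at least $T-2pM\ge T-4pn$. Let $\s$ minimize $\Phi$ among the full profiles. Let $J$ be its home set and let $R=F\setminus J$.

If $\Delta(J)\le M-m$, then by Lemma~\ref{lem:deficit}(1) every deviation of a follower leads to a full profile. So $\s$ is an induced equilibrium and we are done. Assume from now on that $0<M-m<\Delta(J)\le M$.

If $|R|<pM$, then Lemma~\ref{lem:deficit}(1) gives $\Delta(J')\le\Delta(F)\le M+mpM\le n$ for every $J'\subseteq F$. Every profile then costs at least $T-2pn$, so any induced equilibrium will do.

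It remains to consider $|R|\ge pM$. As $\Delta(J)>0$, we have $\sum_e(t_e-f_e(J))^+>m|R|$. The resources of one block contribute at most $qu+pv\le pm$ to this sum. Hence at least $|R|/p\ge M\ge\Delta(J)$ blocks own a resource with $f_e(J)<t_e$. Form $Z$ by taking one such resource from each of $\Delta(J)$ blocks, and let $\s'$ be the profile given by Lemma~\ref{lem:filling}(a).

No player of $R$ can improve in $\s'$. Moreover, $\s'$ has home set $J$ and $\Phi(\s')\le\Phi(\s)$, so it too minimizes $\Phi$ among the full profiles. A deviation by a player of $J$ shrinks the home set and thus leads to a full profile, so it cannot be improving either. Therefore $\s'$ is a full induced equilibrium.

\smallskip
\noindent\textbf{Case 2: $\Delta(\emptyset)>M$.}
Write $\Delta=\Delta(\emptyset)$ and $f_e=f_e(\emptyset)$, so that $f_e$ is the load placed by the leader. Let $c_e$ be the number of owners of $e$ that belong to $L$, and define
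\[
Y=\{e\in B: f_e\le c_e\}.
\]

\emph{Case 2a: $|Y|\ge\Delta+M$.}
Every $e\in Y$ has $f_e\le q<t_e$. If we put such an $e$ in $Z$, then $k_e=q-f_e\ge q-c_e$, which is the number of its owners in $F$. Let $Y_1$ consist of the resources of $Y$ that have an owner in $F$.

If $|Y_1|\ge M$, choose $Z\subseteq Y$ of size $\Delta$ containing at least $M$ resources of $Y_1$. Then $\sum_{e\in Z}k_e\ge M$. Otherwise, choose $Z\subseteq Y\setminus Y_1$ of size $\Delta$. Either way Lemma~\ref{lem:filling}(b) applies with $J=\emptyset$, since $|F|\ge\sigma n\ge M$. It gives an induced equilibrium in which all followers play away. By~\eqref{eq:gap} its gap is at most $0$, so by~\eqref{eq:expand} it costs at least $T$.

\emph{Case 2b: $|Y|<\Delta+M$.}
We show that \emph{every} profile costs at least $T-4pn$. Let $j$ be the number of coordinated players who play away, and let $W=\sum_e(f_e-t_e)^+$ be the overload created by the leader. We have
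\begin{equation}\label{eq:overload}
\Delta=W+\sum_e(t_e-f_e)-m|F|=W+(\sigma n-j-|F|)g\le W-jg ,
\end{equation}
where the second equality is~\eqref{eq:gap} for a profile in which all followers play away. In particular, $W>jg$.

Let $z_e$ be the load that these $j$ players put on $e$. Then $z_e\ge(f_e-c_e)^+$, and $c_e\le t_e$ gives $z_e\ge(f_e-t_e)^+$. For $e\in B\setminus Y$ we have both $f_e-c_e\ge1$ and $c_e\le t_e-1$, so $z_e\ge1+(f_e-t_e)^+$. Summing over all resources yields $jm\ge W+|B\setminus Y|$. Combining this with~\eqref{eq:overload} and then~\eqref{eq:uv},
\[
|B|=|B\setminus Y|+|Y|<jm-W+\Delta+M\le j(u+v)+M\le jg+\frac{jg}{p}+2n .
\]
The last step also uses $j\le n$ and $M\le n$.

Now let $\s$ be any profile. At least $j$ players play away, so~\eqref{eq:gap} gives $G(\s)\le|B|-jg<jg/p+2n$. If $G(\s)\le0$, then $C(\s)\ge T$ by~\eqref{eq:expand}. Otherwise, since $a_e\ge1$ and the loads are integers with $x_e(\s)\ge f_e$,
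\[
\sum_ea_e(x_e(\s)-t_e)^2\ge\sum_e|x_e(\s)-t_e|=G(\s)+2\sum_e(x_e(\s)-t_e)^+\ge2W>2jg .
\]
By~\eqref{eq:expand}, $C(\s)\ge T-2p\,(jg/p+2n)+2jg=T-4pn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First let $\alpha$ be rational, and consider commitments with $|L|\le\alpha n$. From the definitions,
\[
\frac{C_H}{n}=pu+qv=\frac{v\,\big(\sigma q(q-1)+q+1\big)}{\sigma q}+p .
\]
Together with~\eqref{eq:costs}, this gives
\[
\frac{T-4pn}{C_H}=1+\frac{(2q+1)\,v/q-4p}{v\,\big(\sigma q(q-1)+q+1\big)/(\sigma q)+p}.
\]
The right-hand side does not depend on $n$, and it tends to $1+\sigma\lambda=\rho(\alpha)$ as $v\to\infty$. Recall that $0<\Copt\le C_H$. So for large enough $v$, Proposition~\ref{prop:main} provides an induced equilibrium of cost at least $(\rho(\alpha)-\varepsilon/2)\,\Copt$. This holds for all sufficiently large multiples $n$ of $q$.

Now let $\alpha\in[0,1)$ be arbitrary. By Lemma~\ref{lem:q}, $\rho$ is a pointwise maximum of continuous functions, and hence lower semicontinuous. We can therefore pick a rational $\alpha'\in(\alpha,1)$ with $\rho(\alpha')\ge\rho(\alpha)-\varepsilon/2$. Use the game constructed for $\alpha'$, with $n$ so large that $\lceil\alpha n\rceil\le\alpha'n$. Every commitment then has $|L|\le\alpha'n$, and the theorem follows.
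\end{proof}

\appendix

\section{Arithmetic Lemmas}
\label{app:arith}

Let $\sigma\in(0,1]$, and let $q$ and $\lambda$ be as in~\eqref{eq:rho}. For an integer $k\ge0$, put
\[
D_k=\sigma k(k-1)+k+1=(1-\alpha)k^2+\alpha k+1,\qquad\lambda_k=\frac{2k+1}{D_k}.
\]

\begin{lemma}\label{lem:q}
We have $\lambda=\max_{k\ge0}\lambda_k$, $\ 3/2\le\lambda<2$, and $\sigma q^2\le1$. If $\sigma\ge1/6$, then $\lambda=3/2$.
\end{lemma}

\begin{proof}
For $k\ge1$, a direct expansion gives
\[
(2k+1)D_{k-1}-(2k-1)D_k=1-2\sigma(k^2-1).
\]
So $\lambda_k\ge\lambda_{k-1}$ exactly when $2\sigma(k^2-1)\le1$, that is, when $k\le q$. The maximum is therefore attained at $k=q$. It is at least $\lambda_1=3/2$, and it is below $2$ because $D_q\ge q+1$. If $\sigma\ge1/6$, the displayed expression is nonpositive for all $k\ge2$, so the maximum is $\lambda_1$. Finally, $\sigma q^2\le1$ is clear for $q=1$, and for $q\ge2$ we have $\sigma q^2\le q^2/(2(q^2-1))\le2/3$.
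\end{proof}

\begin{lemma}\label{lem:arith}
For all integers $x,y\ge0$,
\[
x^2-\lambda x(x-y)\le y^2+\lambda\sigma\,y(y-1).
\]
\end{lemma}

\begin{proof}
With $d=x-y$, the claim reads
\begin{equation}\label{eq:arith}
(2-\lambda)\,yd-(\lambda-1)\,d^2\le\lambda\sigma\,y(y-1).
\end{equation}
If $d\le0$, the left-hand side is nonpositive, since $1\le\lambda\le2$, and the right-hand side is nonnegative. If $d=1$, then~\eqref{eq:arith} is equivalent to $\lambda\ge\lambda_y$, which holds by Lemma~\ref{lem:q}.

Let $d\ge2$, and let $r$ be the remainder of $y$ modulo $d$. Write $y=y_1+\dots+y_d$ with nonnegative integers that differ by at most one, so that $d\sum_ty_t^2=y^2+r(d-r)$. Apply the case $d=1$ to each $y_t$, add the inequalities, and multiply by $d$. This gives
\[
(2-\lambda)\,yd-(\lambda-1)\,d^2\le\lambda\sigma\,d\sum_{t=1}^dy_t(y_t-1)=\lambda\sigma\big(y^2+r(d-r)-dy\big).
\]
Either $r=0$, or $r\le y$ and $d-r\le d-1$. In both cases $r(d-r)\le(d-1)y$, and~\eqref{eq:arith} follows.
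\end{proof}

\end{document}
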